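# Stripe orientation under nonuniform forcings in the Swift-Hohenberg dynamics: instability of misaligned stripes and a sharp selection law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations and amplitude equations indicate that Swift-Hohenberg stripes prefer to run along the gradient of the control parameter, and that stripes perpendicular to it lose stability when the forcing crosses threshold. We prove stronger statements for the full two-dimensional cubic equation near onset. In a smooth supercritical band, perpendicular and oblique stripes are all linearly unstable. The unstable mode is a long-wave rotation, which differs from the cross-roll mode proposed earlier. For ramps through threshold, the Lyapunov functional bounds the misalignment of an arbitrary pattern, uniformly in the size of the domain. Ground states are therefore aligned, and alignment is stable for all time. For positive periodic forcings depending on both coordinates, we obtain the orientation-dependent part of the energy with its sharp constant. The selected wavevector is the principal axis of $\langle\nabla\varepsilon\otimes\nabla\varepsilon/\varepsilon\rangle$ with the smaller eigenvalue.

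## I. Introduction

The Swift-Hohenberg (SH) equation [1] is the standard isotropic model for stripes in convection, developing tissues and soft matter. Under uniform forcing all orientations are equivalent. A control parameter $\varepsilon$ that varies in space lifts this degeneracy. We call stripes *aligned* when they run along $\nabla\varepsilon$, so that their wavevector is perpendicular to it.

Walton (1983) [2] studied the orientation of convection rolls under nonuniform heating, and Pontes *et al.* (2008) [3] described the tendency to align. Malomed & Nepomnyashchy (1993) [4] showed, for an amplitude equation, that the Lyapunov functional of straight stripes is least when they are aligned. Hiscock & Megason (2015) [5] reached the same orientation with two coupled amplitudes. Rapp *et al.* (2016) [6] found that steep parameter drops can reverse the preference in the Brusselator.

Coelho *et al.* (2021) [7] gave an extensive study for the SH equation. Their main result is that aligned stripes are stable and have lower energy than stripes perpendicular to the gradient, the latter being unstable near the bifurcation point. It rests on simulations and on a formal analysis of these two orientations.

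Related work concerns the wavenumber and the localization of the pattern. Kramer *et al.* (1982) [8] found that slow ramps select the wavenumber, parameter jumps are treated in [9,10], and Krause *et al.* [11] analyzed slow heterogeneity in one dimension. For a homogeneous copolymer model, Peletier & Veneroni [12] proved that low-energy patterns converge to fields of rank-one projections. We know of no earlier proof of orientation selection by a smooth forcing in the SH equation itself.

The present paper proves and extends the main result of [7]. The instability is established for oblique as well as perpendicular stripes. The energy comparison is made against all patterns, including those with defects, and is turned into a sharp law for two-dimensional forcings.

The paper is organized as follows. Sec. II presents the equation. Sec. III contains the stability analysis, Sec. IV the competition between the gradient and other effects, and Sec. V the conclusions. Appendices A and B supply estimates and a compactness lemma. Appendix C examines the cross-roll mechanism of [7].

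## II. The Swift-Hohenberg equation

With $\mathbf x=(x,y)$, $P=\Delta+1$ and $0<\mu,\delta\le1$, we consider

$$\partial_t\psi=\varepsilon\psi-P^2\psi-\psi^3,\qquad \varepsilon(\mathbf x)=\mu\,g(\delta\mathbf x).\tag{1}$$

The fixed profile $g(X,Y)$ is $C^2$ with bounded derivatives up to second order, is bounded, and is positive somewhere. We use two geometries.

* **Band.** Here $g=g(X)$, and $g\le-c_0<0$ outside a bounded interval. The domain is $\Omega=\mathbb R\times(\mathbb R/L\mathbb Z)$, and $\langle f\rangle=(\delta/L)\int_\Omega f$.
* **Periodic domain.** Here $g$ is $\mathbb Z^2$-periodic. The domain $\Omega$ is the square torus of side $L=M/\delta$, with $M\in\mathbb N$ arbitrary, and $\langle f\rangle$ is the mean.

Equation (1) is a gradient flow that does not increase the Lyapunov functional

$$\mathcal F[\psi]=\left\langle\tfrac12(P\psi)^2-\tfrac12\varepsilon\psi^2+\tfrac14\psi^4\right\rangle.\tag{2}$$

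With $f_\pm=\max(\pm f,0)$, the excess energy and the orientation tensor are

$$\mathcal E[\psi]=\mathcal F[\psi]+\tfrac16\langle\varepsilon_+^2\rangle,\qquad N[\psi]=\frac{\langle\nabla\psi\otimes\nabla\psi\rangle}{\langle|\nabla\psi|^2\rangle}.\tag{3}$$

Straight stripes with unit normal $n$ have $N=n\otimes n$. If $g=g(X)$, the entry $N_{11}$ is a weighted mean of the squared sine of the misalignment angle.

We write $\|f\|_j=\langle|f|^j\rangle^{1/j}$, and $a\ll b$ means $a/b\to0$ along a sequence of parameters. Except in Sec. III, the constants $C,c$ depend only on $g$.

**Table I.** Summary of the results.

| Theorem | Forcing | Regime | Conclusion |
|---|---|---|---|
| 1 | Smooth band | $\delta=\sqrt\mu$ | Misaligned stripes are linearly unstable |
| 2 | $g(X)$ crossing threshold | $\mu\ll\delta\ll\mu^{1/4}$ | Low-energy patterns are aligned and remain so |
| 3 | Periodic $g(X,Y)>0$ | $\mu\ll\delta\ll\sqrt\mu$ | Sharp energy and selected direction |

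## III. Stability analysis

Consider a band whose profile has bounded derivatives of all orders, in the amplitude-equation scaling $\delta=\sqrt\mu$. Fix $L,K>0$, on which the constants of this section may depend. Here $\|\cdot\|$ and $(\cdot,\cdot)$ refer to the unnormalized $L^2(\Omega)$. Let $\psi_\parallel$ be the Fourier component of $\psi$ with $y$-wavenumber $\pm1$.

**Theorem 1.** *For small $\mu$, every bounded steady state $\psi\ne0$ of period $L$ in $y$ with*

$$\|\psi_\parallel\|\le K\mu\|\psi\|\tag{4}$$

*is linearly unstable. More precisely, $\mathcal L=P^2-\varepsilon+3\psi^2$, acting on $L^2(\mathbb R^2)$, has spectrum below $-c\mu^3$. If $\psi$ is independent of $y$, it has spectrum below $-c\mu^2$.*

If $L\notin2\pi\mathbb N$, then $\psi_\parallel=0$ and the theorem applies to every nonzero bounded steady state. Such states exist, by minimization, whenever $\psi=0$ is unstable to perturbations of period $L$. If $L\in2\pi\mathbb N$, condition (4) allows $\psi_\parallel$ to be as large as the harmonics of an oblique stripe. No angle of misalignment is therefore exceptional.

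The proof rotates the stripes slowly while leaving their envelope in place.

### A. Structure of the steady state

By Appendix A, $\psi$ and its derivatives decay exponentially in $x$, and

$$\|x\psi\|_{H^2}\le C\mu^{-1/2}\|\psi\|.\tag{5}$$

Multiplying the steady equation by $\psi$ gives

$$\|P\psi\|^2+\int\varepsilon_-\psi^2+\int\psi^4=\int\varepsilon_+\psi^2 .$$

Hence $\|P\psi\|\le C\sqrt\mu\,\|\psi\|$. Both integrals on the left are at most $\int\varepsilon_+^2\le C\mu^{3/2}$. Using one inside the band and the other outside gives $\|\psi\|^2\le C\sqrt\mu$.

Write $k=(\xi,\eta)$, $\Pi=1-|k|^2$ and $m=\Pi^2$. Let $\mathcal K$ be the finite set of unit vectors $q$ with $q_2\in(2\pi/L)\mathbb Z$, and let $\mathcal K'$ consist of those with $q_1\ne0$. Let $S$ be the set of sums of at most 27 numbers $q_1$, with repetitions allowed and $0$ included.

Fix $0<h\le\min_{\mathcal K'}|q_1|^3$ so small that distinct points of $S$ are more than $60h$ apart. Define the windows

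$$W_q=\{\eta=q_2,\ |\zeta|\le h\},\qquad \zeta=\xi-q_1,\qquad W=\bigcup_{q\in\mathcal K'}W_q .$$

Take a smooth even cutoff $0\le\chi\le1$, supported in $[-1,1]$ and equal to one on $[-\frac12,\frac12]$. Set

$$\chi_q=\chi(\zeta/h)1_{\eta=q_2},\qquad \psi_q=\chi_q(D)\psi,\qquad \phi_0=\sum_{\mathcal K}\psi_q,\qquad \phi=\sum_{\mathcal K'}\psi_q .$$

The multiplier $R=(1-\sum_{\mathcal K}\chi_q)/m$ maps $L^2$ boundedly to $H^4$, and

$$\psi=\phi_0+R(\varepsilon\psi-\psi^3).\tag{6}$$

For $q\in\mathcal K'$ we have $|\zeta|\le C|\Pi|$ on $W_q$. The one-dimensional inequality $\|a\|_\infty^2\le2\|a\|\|a'\|$ then gives $\|\psi_q\|_\infty^2\le C\|\psi\|\|P\psi\|\le C\mu$. Also $\|\psi-\phi_0\|_{H^2}\le C\|P\psi\|$, while (4) gives $\|\phi_0-\phi\|_{H^4}\le C\mu\|\psi\|$. Sobolev embedding and (6) now yield

$$\|\psi\|_\infty+\|\phi\|_\infty\le C\sqrt\mu,\qquad \|\psi-\phi\|_{H^4}\le C\mu\|\psi\|.\tag{7}$$

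Let $\nu$ be the probability measure proportional to $|\hat\psi|^2$. By (7),

$$\int_{W^c}(1+|k|)^8\,d\nu\le C\mu^2 .$$

For $q\in\mathcal K'$, the uncertainty principle and (5) give

$$\|\psi_q\|^2\le2\|x\psi_q\|\,\|\zeta\hat\psi_q\|\le C\mu^{-1/2}\|\psi\|^2\Big(\int_W\zeta^2d\nu\Big)^{1/2}.$$

Since $\sum_{\mathcal K'}\|\psi_q\|^2=\|\phi\|^2\ge\frac12\|\psi\|^2$, we conclude that

$$\int_W\zeta^2\,d\nu\ge c\mu.\tag{8}$$

### B. An almost neutral mode

Put $\tilde\varepsilon=\chi(D_x/h)\varepsilon$. The kernel of this multiplier has unit mass and vanishing higher moments, so Taylor's formula gives $\|\varepsilon-\tilde\varepsilon\|_\infty\le C\mu^4$. Define

$$\phi_{j+1}=\phi_0+R(\tilde\varepsilon\phi_j-\phi_j^3),\qquad j=0,1.$$

By (6), (7) and induction, $\|\psi-\phi_j\|_{H^4}\le C\mu^{j+1}\|\psi\|$ and $\|\phi_j\|_\infty\le C\sqrt\mu$ for $j\le2$. The $\xi$-spectrum of $\phi_2$ lies within $9h$ of sums of at most nine numbers $q_1$.

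Choose a real odd $\gamma\in C_c^\infty(\mathbb R)$ equal to $s$ on $[s-28h,s+28h]$ for each $s\in S$. The real operator $\Gamma=i\gamma(D_x)$ is bounded on $L^2$ and $L^\infty$. It multiplies the piece of $\phi_2$ centered at $s$ by $is$. A product of three pieces has spectrum within $27h$ of the sum of their centers. Therefore

$$\Gamma(\phi_2^3)=3\phi_2^2\,\Gamma\phi_2,\qquad \Gamma(\tilde\varepsilon\phi_2)=\tilde\varepsilon\,\Gamma\phi_2 .$$

For $v=\Gamma\psi$, the steady equation gives

$$\mathcal Lv=\Gamma(\varepsilon\psi-\psi^3)-(\varepsilon-3\psi^2)\Gamma\psi .$$

The right side vanishes when $(\varepsilon,\psi)$ is replaced by $(\tilde\varepsilon,\phi_2)$. Hence

$$\|\mathcal Lv\|\le C\mu^4\|\psi\|.\tag{9}$$

### C. The selected wavenumber

We next need a quantitative form of the wavenumber selection of [8]. Choose a real odd $\beta\in C_c^\infty(\mathbb R)$ equal to $1/q_1$ on $[q_1-h,q_1+h]$ for each $q\in\mathcal K'$, and put $B=i\beta(D_x)$. Integration by parts in $\xi$ gives

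$$(xB\psi,P^2\psi)=\tfrac12\|\psi\|^2\int(\beta m_\xi-\beta'm)\,d\nu .$$

The left side equals $(xB\psi,\varepsilon\psi-\psi^3)$. By (5) and (7), this differs from $(xB\phi,\tilde\varepsilon\phi-\phi^3)$ by $O(\mu^{3/2})\|\psi\|^2$.

The last expression is zero. To see this, expand $B\phi=\sum(i/q_1)\psi_q$. By the separation of the spectra, only pairs or quadruples of vectors $q$ with zero sum contribute. Four unit vectors in the plane with zero sum form two opposite pairs. In each case the symmetrized coefficient, proportional to $\sum1/q_1$, vanishes.

Since $m_\xi=-4\xi\Pi$, we obtain $\int_W(1+\zeta/q_1)\Pi\,d\nu=O(\mu^{3/2})$. On $W_q$ we have $\Pi=-\zeta(2q_1+\zeta)$, so

$$\int_W\Pi\,d\nu=\int_W\zeta^2\Big(2+\frac\zeta{q_1}\Big)d\nu+O(\mu^{3/2}).\tag{10}$$

### D. The unstable mode

Let $\mathcal L_\sigma=e^{-i\sigma y}\mathcal Le^{i\sigma y}$ act on functions of period $L$, and take

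$$V=v-i\sigma x\psi_y .$$

The form $(V,\mathcal L_\sigma V)/\|\psi\|^2$ is a polynomial in $\sigma$ of degree at most six. It is even, by complex conjugation. Its constant term is $O(\mu^4)$ by (9). Its coefficients of $\sigma^4$ and $\sigma^6$ are $O(\mu^{-1})$ by (5), and $O(1)$ if $\psi_y=0$.

The coefficient $\Lambda$ of $\sigma^2$ is given by

$$\Lambda\|\psi\|^2=\tfrac12(v,m_{\eta\eta}(D)v)+2\,\mathrm{Re}\,(-ix\psi_y,m_\eta(D)v)+(x\psi_y,\mathcal L\,x\psi_y).$$

As $\mathcal L\psi_y=0$, we have $\mathcal L\,x\psi_y=-im_\xi(D)\psi_y$. Integrating the last two terms by parts in $\xi$, we find

$$\Lambda=\int\left[\tfrac12\gamma^2m_{\eta\eta}-\eta(\gamma m_\eta)_\xi+\tfrac12\eta^2m_{\xi\xi}\right]d\nu .$$

The Hessian of $m$ is $8k\otimes k-4\Pi I$. On $W_q$, where $(\gamma,\eta)=q$, the bracket thus equals $4q_2^2\zeta^2-2\Pi$. The complement of $W$ contributes $O(\mu^2)$. By (10), the choice of $h$, and (8),

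$$\Lambda=-\int_W\zeta^2\Big(4q_1^2+\frac{2\zeta}{q_1}\Big)d\nu+O(\mu^{3/2})\le-c\mu.\tag{11}$$

Consequently, for $|\sigma|\le1$,

$$(V,\mathcal L_\sigma V)\le\left(C\mu^4-c\mu\sigma^2+C\mu^{-1}\sigma^4\right)\|\psi\|^2 .$$

Taking $\sigma$ to be a small multiple of $\mu$ makes this at most $-c\mu^3\|\psi\|^2$. If $\psi_y=0$, the factor $\mu^{-1}$ is absent, and a small multiple of $\sqrt\mu$ gives $-c\mu^2\|\psi\|^2$. In both cases $\|V\|\le C\|\psi\|$. Cutting off $e^{i\sigma y}V$ on a long interval in $y$ proves Theorem 1. ∎

For perpendicular stripes, the negative sign in (11) comes from the term $\zeta^2$ in $\Pi$. The Newell-Whitehead-Segel equations used in [7] discard this term.

## IV. Competition between the gradient, boundary and bulk effects

### A. An identity for the Lyapunov functional

For $u\in H^2(\Omega)$ with bounded derivatives up to third order, set

$$p=\nabla u,\qquad r=Pu,\qquad A=D^2u,\qquad A^c=(\Delta u)I-A,$$

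$$b=A^cp,\qquad \rho=u^2+|p|^2,\qquad d=\rho-\tfrac43\varepsilon_+ .$$

For a plane wave of unit wavenumber, $b=0$ and $\rho$ is the squared amplitude. Define

$$\mathcal D=\left\langle\tfrac12r^2+\tfrac3{32}d^2+\tfrac3{16}|b|^2+\tfrac14\varepsilon_-\rho\right\rangle .$$

**Lemma 1.** *One has*

$$\mathcal E[u]=\mathcal D+\tfrac18\langle u^2\Delta\varepsilon\rangle+\left\langle r\left(\tfrac5{32}u^3+\tfrac9{32}u|p|^2-\tfrac3{16}p\cdot b-\tfrac14\varepsilon u\right)\right\rangle.\tag{12}$$

*Proof.* The cofactor matrix $A^c$ is divergence free, and $AA^c=(\det A)I$. Thus

$$\operatorname{div}b=2\det A,\qquad \operatorname{div}(|p|^2b)=4|p|^2\det A .$$

By Cayley-Hamilton, $|b|^2=(r-u)\,p\cdot b-|p|^2\det A$, and the last term averages to zero. Using $b=rp-\frac12\nabla\rho$ and $\operatorname{div}(up)=|p|^2-u^2+ru$, we get

$$-2\langle u\,p\cdot b\rangle=\langle u^4-|p|^4\rangle-\langle r(u^3+3u|p|^2)\rangle .$$

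Therefore

$$2\langle|b|^2\rangle=\langle u^4-|p|^4\rangle+\langle r(2p\cdot b-u^3-3u|p|^2)\rangle .$$

Add $\langle\rho^2\rangle$ and use $3\langle u^2|p|^2\rangle=\langle u^4-ru^3\rangle$. The result is

$$\tfrac83\langle u^4\rangle=\left\langle\rho^2+2|b|^2+r\left(\tfrac53u^3+3u|p|^2-2p\cdot b\right)\right\rangle .$$

Also $u^2=\frac12\rho-\frac14\Delta(u^2)+\frac12ru$. Substituting both formulas in (2) and completing the square in $\rho$ gives (12). ∎

The remainder in (12) is small only if $u$ is small pointwise. The next lemma, proved in Appendix A, reduces an arbitrary pattern to this case.

**Lemma 2.** *Let $\mu$ be small, $\psi\in H^2(\Omega)$ and $\mathcal F[\psi]\le0$. Put $Z=\mathcal E[\psi]_++\mu^3+\mu^2\delta^2$. There is a function $u$ as above such that*

1. *$\rho\le C\mu^{1/3}$ and $\langle\rho\rangle\le C\mu$, and in a periodic domain $\sum_{j\le3}\|D^ju\|_4\le C\sqrt\mu$;*
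2. *$\mathcal D\le CZ$ and $\|\nabla(u-\psi)\|_2^2\le C(Z/\mu+\mu^2)$;*
3. *$\mathcal E[\psi]\ge\mathcal D-C(\mu^{1/6}Z+\mu^{3/2}Z^{1/2}+\mu^2\delta^2)$.*

The orientation is carried by the tensor $T=p\otimes p-uA+ruI$. Direct calculation gives

$$\begin{gathered}\operatorname{div}T=2rp,\qquad T=2p\otimes p-\tfrac12D^2(u^2)+ruI,\\ \operatorname{tr}T=\rho+ru,\qquad \det T=u^2\det A+ru\rho-u\,p\cdot b.\end{gathered}\tag{13}$$

### B. Spatial ramps and sinusoidal forcings

**Theorem 2.** *Consider a band, or a periodic domain in which $g=g(X)$ takes both signs. For small $\mu$, every $\psi\in H^2(\Omega)$ with $\mathcal E[\psi]\le\frac1{12}\langle\varepsilon_+^2\rangle$ satisfies*

$$N_{11}[\psi]\le C\left(\frac{\mathcal E[\psi]_+}{\mu\min(\mu,\delta^2)}+\frac{\mu^2}{\delta^2}+\delta^2\right).\tag{14}$$

*If $\delta^4\le\mu$ and $L\ge2\pi$, there are aligned stripes $a(x)\cos qy$ with*

$$\mathcal E\le C\left((\mu\delta)^{8/5}+\mu L^{-2}\right).\tag{15}$$

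*The last term is absent when $L\in2\pi\mathbb N$.*

*Proof.* In either geometry there are $c_0>0$ and a bounded Lipschitz function $f_0$ with $f_0'=1$ on $\{g>-c_0\}$. In the periodic case $f_0$ can be taken periodic. Put $f(x)=\delta^{-1}f_0(\delta x)$, and take $u$ from Lemma 2. By (13),

$$2\|u_x\|_2^2+\langle ru\rangle=\langle T_{11}\rangle=-2\langle fru_x\rangle+\langle(1-f')T_{11}\rangle .$$

The $y$-average of $T_{11}=u_x^2+u^2+uu_{yy}$ is bounded in modulus by that of $\rho$. Moreover $\varepsilon_-\ge c_0\mu$ wherever $f'\ne1$. The last term is thus at most $C\mathcal D/\mu$.

We also have $|\langle ru\rangle|\le C\sqrt{\mu\mathcal D}\le C(\mathcal D/\delta^2+\mu\delta^2)$. Young's inequality gives

$$\|u_x\|_2^2\le C\left(\mathcal D/\delta^2+\mathcal D/\mu+\mu\delta^2\right).$$

By Lemma 2 and $2\mu\le\mu^2/\delta^2+\delta^2$, the ratio $\|\psi_x\|_2^2/\mu$ is bounded by the right side of (14).

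The hypothesis gives $\mathcal F[\psi]\le-c\mu^2$, which forces $\langle\psi^2\rangle\ge c\mu$. By (A2) below, $\|P\psi\|_2\le C\mu$. Hence $\|\nabla\psi\|_2^2=\langle\psi^2-\psi P\psi\rangle\ge c\mu$, and (14) follows.

For (15), let $q$ be the point of $(2\pi/L)\mathbb Z$ nearest to 1, and let $h=(\delta^4/\mu)^{1/5}$. Choose a smooth $\Theta$ with $0\le\Theta(s)\le\sqrt{s_+}$, with $\Theta(s)=\sqrt s$ for $s\ge h$, and with $|\Theta'|+|\Theta''|\le Ch^{-3/2}$. For $a=\sqrt{4\mu/3}\,\Theta(g(\delta x))$,

$$\mathcal E=\left\langle\tfrac14\big(a''+(1-q^2)a\big)^2+\tfrac3{32}\big(a^2-\tfrac43\varepsilon_+\big)^2\right\rangle\le C\left(\mu\delta^4h^{-3}+\mu(1-q^2)^2+\mu^2h^2\right).$$

This is (15). ∎

Suppose now that $\mu\ll\delta\ll\mu^{1/4}$, and that either $L\in2\pi\mathbb N$ or $L^2\min(\mu,\delta^2)\to\infty$. The right side of (15) is then $o(\mu\min(\mu,\delta^2))$, with two consequences.

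* **Every ground state is aligned**, in the sense that $N_{11}\to0$, however large the domain. For $\delta=\sqrt\mu$ and $L\in2\pi\mathbb N$, one has $N_{11}\le C\mu^{2/5}$.
* **Alignment is nonlinearly stable.** Perturb the stripes of (15) in any way that raises the energy by $o(\mu\min(\mu,\delta^2))$. Since $\mathcal F$ does not increase, $\sup_{t\ge0}N_{11}[\psi(t)]\to0$.

### C. Two-dimensional forcings

When $\nabla\varepsilon$ has no fixed direction, the pattern must find a compromise. Let $g>0$ in a periodic domain, let $Q=[0,1]^2$, and define

$$J=\int_Q\frac{\nabla g\otimes\nabla g}{g}\,d\mathbf X .$$

Let $\lambda_1\le\lambda_2$ be its eigenvalues, with orthonormal eigenvectors $e_1,e_2$.

**Theorem 3.** *Let $\mu\ll\delta\ll\sqrt\mu$, with $M$ arbitrary.*

*(a) Every nonconstant $\psi\in H^2(\Omega)$ satisfies*

$$\mathcal F[\psi]\ge-\tfrac16\langle\varepsilon^2\rangle+\tfrac13\mu\delta^2\big(J:N[\psi]-o(1)\big),\tag{16}$$

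*where $o(1)$ is independent of $\psi$ and $M$.*

*(b) For each unit vector $n$, there are stripes with $N\to n\otimes n$ that attain (16) up to $o(\mu\delta^2)$. Hence*

$$\min\mathcal F=-\tfrac16\langle\varepsilon^2\rangle+\tfrac13\mu\delta^2\big(\lambda_1+o(1)\big),\tag{17}$$

$$(\lambda_2-\lambda_1)\,e_2\cdot N[\psi]e_2\le\frac{3(\mathcal F[\psi]-\min\mathcal F)}{\mu\delta^2}+o(1).\tag{18}$$

*(c) If $M$ is bounded and $\mathcal E[\psi]\le O(\mu\delta^2)$, then $\det N[\psi]\to0$.*

If $\lambda_1<\lambda_2$, ground states thus have their wavevector along $e_1$. By (18), this orientation is stable for all time against perturbations of energy $o(\mu\delta^2)$. For $g=g(X)$, the law reduces to alignment with the gradient.

*Proof.* **Rescaling.** Consider any sequence with $\mathcal E[\psi]\le O(\mu\delta^2)$. Lemma 2 applies, with $Z=O(\mu\delta^2)=o(\mu^2)$, and gives

$$\mathcal E[\psi]\ge\tfrac12\langle r^2\rangle-o(\mu\delta^2),\qquad \|d\|_2+\|b\|_2+\|ru\|_2=o(\mu).$$

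Furthermore,

$$2\|\det A\|_2^2=-\langle b\cdot\nabla\det A\rangle\le C\|b\|_2\|D^2u\|_4\|D^3u\|_4=o(\mu^2).$$

By (13), $\|T\|_2\le C\mu$ and $\|\det T\|_1=o(\mu^2)$.

Regard $\tau=T/\mu$ and $s=r/(\sqrt\mu\,\delta)$ as functions of $\mathbf X=\delta\mathbf x$. Put $G=\frac43g$ and $\bar G=\int_QG$, and introduce the densities

$$\mathsf B=s^2+|\tau|^2+(\rho/\mu)^2,\qquad \mathsf V=(\operatorname{tr}\tau-G)^2+|\det\tau|+(ru/\mu)^2 .$$

We have shown that $\langle\mathsf B\rangle$ is bounded and $\langle\mathsf V\rangle\to0$. By (13) and Lemma 2, $N[\psi]=\langle\tau\rangle/\bar G+o(1)$. Appendix B proves the following.

**Lemma 3.** *Suppose that, after integer translations in $\mathbf X$, the density $\mathsf B$ is bounded and $\mathsf V\to0$ in $L^1_{\rm loc}(\mathbb R^2)$. Then, along a subsequence, $\tau\to G\,n\otimes n$ in $L^2_{\rm loc}$ for a constant unit vector $n$, and*

$$\liminf\int_Q\tfrac12s^2\ge\tfrac13\,n\cdot Jn .$$

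For bounded $M$ the hypothesis holds without translation, which proves (c).

**Lower bound.** Suppose (a) fails. Then there is a sequence as above, and a constant $\kappa>0$, for which

$$w=\tfrac12s^2-\frac{J:\tau}{3\bar G}\qquad\text{satisfies}\qquad\langle w\rangle\le-2\kappa .$$

Choose positive numbers $t\to0$ with $\langle\mathsf V\rangle/t\to0$. For a small fixed $\alpha>0$, consider

$$\int_{z+Q}w+\int_{\mathbb R^2}e^{-|\mathbf X-z|}\big(\alpha\mathsf B+\mathsf V/t\big)\,d\mathbf X .$$

Its average over $z\in\{0,\dots,M-1\}^2$ is at most $-2\kappa+C\alpha+o(1)\le-\kappa$. Choose $z$ at which the expression is at most $-\kappa$, and translate $z$ to the origin. This leaves $g$ unchanged.

Since $\int_Qw\ge-C(\int_Q\mathsf B)^{1/2}$, the weighted integrals of $\mathsf B$ and $\mathsf V/t$ are bounded, and $\int_Qw\le-\kappa$. But Lemma 3 gives $\int_Q\tau\to\bar G\,n\otimes n$, and so $\liminf\int_Qw\ge0$. This contradiction proves (a).

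**Upper bound.** We first find $k\in2\pi\delta\mathbb Z^2$ with $k\to n$ and $|k|=1+o(\delta)$. Given $\alpha>0$, take a primitive integer vector $\ell$ with $|\ell|>1/\alpha$ and direction within $\alpha$ of $n$. The lattice lines $z\cdot\ell\in\mathbb Z$ are less than $\alpha$ apart, and their lattice points are spaced by $|\ell|$. For $R=1/(2\pi\delta)$, some lattice point $z$ therefore lies within $C|\ell|$ of $R\ell/|\ell|$ and satisfies

$$\big||z|-R\big|\le\alpha+C|\ell|^2/R .$$

Take $k=2\pi\delta z$, and let $\alpha\to0$ sufficiently slowly.

Now put $a=\sqrt{4\varepsilon/3}$ and $\psi=a\cos(k\cdot\mathbf x+\varphi)$. The average of $\mathcal E[\psi]$ over the constant $\varphi$ is exactly

$$\left\langle(k\cdot\nabla a)^2+\tfrac14\big(\Delta a+(1-|k|^2)a\big)^2\right\rangle=\tfrac13\mu\delta^2\big(n\cdot Jn+o(1)\big).$$

Some $\varphi$ does at least as well as the average, and $N[\psi]\to n\otimes n$. Finally, $\operatorname{tr}N=1$ gives $J:N=\lambda_1+(\lambda_2-\lambda_1)\,e_2\cdot Ne_2$, from which (17) and (18) follow. ∎

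### D. Gaussian forcings and sidewalls

In the simulations of [7], a narrow gaussian forcing produced a target pattern and a wider one produced straight stripes. A periodized gaussian is covered by Theorem 3, with $M=1$. A centered target has $N=\frac12I$ by symmetry. Part (c) therefore excludes it as a ground state in the regime of the theorem.

Consider next the rigid conditions $\psi=\partial_n\psi=0$ on a square of side $L=M/\delta$. Such functions extend periodically in $H^2$, so (16) holds for them. Cutting off the stripes of part (b) over a distance $\mu^{-1/2}$ from the walls changes $\mathcal F$ by $O(\mu^{3/2}/L)$. Hence (17) and (18) remain valid with rigid walls whenever

$$L\gg\sqrt\mu/\delta^2 .$$

This is an explicit sufficient condition for the gradient to prevail over the boundary.

## V. Conclusions

This work establishes the orientation effect for the full cubic SH equation near onset. In a smooth band, perpendicular and oblique stripes are unstable to a slow rotation. On ramps through threshold, every pattern of nearly minimal energy is aligned and stays aligned. For positive two-dimensional forcings, the direction is selected by the tensor $J$, with the sharp energy (17).

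The results have definite limits. The stability of aligned stripes is proved for their mean orientation, and is not a spectral statement. Theorem 1 uses smoothness and subcritical regions on both sides, so it does not cover steep drops such as those of [6]. A sharp law for two-dimensional forcings that change sign remains open here, as do the quadratic-cubic and cubic-quintic equations.

## Appendix A: Weighted estimates and proof of Lemma 2

We use weighted energy estimates of the kind found in [13]. Let $\omega>0$ be integrable, with $|\nabla\omega|+|\Delta\omega|\le\lambda\omega$ and $\lambda$ small. For $u$ bounded together with its derivatives up to third order,

$$\int Pu\,P(\omega u)=\int\omega(Pu)^2+\int Pu\,(2\nabla\omega\cdot\nabla u+u\Delta\omega),$$

$$\int\omega|\nabla u|^2=\int\omega u(u-Pu)+\tfrac12\int u^2\Delta\omega .$$

Young's inequality gives

$$\int\omega\,uP^2u\ge\tfrac12\int\omega(Pu)^2-C\lambda^2\int\omega u^2.\tag{A1}$$

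**Decay of steady states.** In Sec. III, the derivatives of $\psi$ are bounded by elliptic regularity. Take

$$\omega=\frac{\cosh(\alpha\sqrt\mu\,x)}{\big(1+t\cosh(\alpha\sqrt\mu\,x)\big)^2},\qquad t>0,$$

for which $\lambda=C\alpha\sqrt\mu$. Then (A1) gives $\int\omega(\varepsilon+C\alpha^2\mu)\psi^2\ge0$. Fix $\alpha$ with $C\alpha^2\le c_0/2$ and let $t\downarrow0$. We obtain

$$\int\cosh(\alpha\sqrt\mu\,x)\,\psi^2\le C\int_{|x|\le C/\sqrt\mu}\psi^2 .$$

Interior elliptic estimates extend the decay to derivatives and give (5).

**Proof of Lemma 2.** If $\mathcal F[f]\le0$, then

$$\tfrac12\|Pf\|_2^2+\tfrac12\langle\varepsilon_-f^2\rangle+\tfrac14\|f\|_4^4\le C\mu\|f\|_4^2 .$$

In both geometries this implies

$$\|Pf\|_2\le C\mu,\qquad \|f\|_4+\|f\|_2+\|\nabla f\|_2\le C\sqrt\mu.\tag{A2}$$

Following the penalization idea of Ekeland [14], let $u$ minimize $\mathcal F[u]+\mu\|u-\psi\|_1$ over $H^2(\Omega)$. A minimizer exists by (A2) and weak lower semicontinuity, since $\varepsilon_+$ has compact support in $\Omega$. Comparison with $\psi$ and with smooth variations gives

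$$\mathcal F[u]+\mu\|u-\psi\|_1\le\mathcal F[\psi],\qquad |P^2u-\varepsilon u+u^3|\le\mu\ \text{ a.e.}\tag{A3}$$

Since $H^2\subset L^\infty$, interior estimates show that $u$ has bounded derivatives up to third order.

Lift $u$ to the plane, set $\lambda=\mu^{1/3}$, and take $\omega=\exp\big(-\sqrt{1+\lambda^2|\mathbf x-\mathbf x_0|^2}\big)$. By (A1) and (A3),

$$\int\omega\big(\tfrac12r^2+u^4\big)\le\int\omega\big(C\lambda^2u^2+\lambda^3|u|\big)\le\tfrac12\int\omega u^4+C\lambda^4\int\omega .$$

Thus $\int\omega(r^2+u^4)\le C\lambda^2$ for every center $\mathbf x_0$. Interior estimates for $\Delta u=r-u$ give $|u|\le C\mu^{1/6}$. Those for (A3) then give the same bound for $|\nabla u|$.

In a periodic domain we have $|P^2u|\le C|u|+\mu$. Integrating the interior $W^{4,4}$ estimate over the centers of unit balls, and using (A2), completes item 1.

The cubic factor multiplying $r$ in (12) is at most $C\sqrt\rho\,(\mu+|d|+|b|)$ in modulus. Item 1 therefore yields

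$$|\mathcal E[u]-\mathcal D|\le C\big(\mu^{1/6}\mathcal D+\mu^{3/2}\mathcal D^{1/2}+\mu^2\delta^2\big).$$

With (A3), this gives $\mathcal D+\mu\|u-\psi\|_1\le CZ$, and then item 3.

For $f=u-\psi$, interpolation and Young's inequality give

$$\|f\|_2^2\le\|f\|_1^{2/3}\|f\|_4^{4/3}\le C(Z/\mu)^{2/3}\mu^{2/3}\le C(Z/\mu+\mu^2).$$

Since $\|\nabla f\|_2^2=\langle f^2-fPf\rangle\le2\|f\|_2^2+C\mu^2$, item 2 follows. ∎

## Appendix B: Proof of Lemma 3

Derivatives and integrals here are taken in $\mathbf X$. Put $\tilde p=p/\sqrt\mu$.

**Compactness.** By (13), $\operatorname{div}\tau=2s\tilde p$. This is bounded in $L^{4/3}_{\rm loc}$, and hence precompact in $H^{-1}_{\rm loc}$. Also $\operatorname{tr}\tau\to G$ in $L^2_{\rm loc}$.

On traceless symmetric matrices with first row $(a_1,a_2)$, the divergence is the elliptic operator $(\partial_X-i\partial_Y)(a_1+ia_2)$. It follows that $\tau$ is precompact in $L^2_{\rm loc}$. A limit $\tau_*$ has trace $G$ and determinant zero. Thus $\tau_*=GE$, where $E$ is a field of rank-one orthogonal projections.

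**Lower bound.** By (13), $\tilde p\otimes\tilde p\to\frac12\tau_*$ in distributions. For a bounded open set $U$ and a vector field $v\in C_c^\infty(U)$, integrate the inequality $s^2\ge2s\,\tilde p\cdot v-(\tilde p\cdot v)^2$. With $f=\operatorname{div}\tau_*$,

$$\liminf\int_Us^2\ge\int_U\big(f\cdot v-\tfrac12v\cdot\tau_*v\big).$$

The left side is finite, so $f\in L^2_{\rm loc}$ and the inequality extends to all $v\in L^2(U)$. Large multiples of $v=(I-E)f$ show that $Ef=f$. The choice $v=f/G$ then gives

$$\liminf\int_Q\tfrac12s^2\ge\int_Q\frac{|f|^2}{4G}.\tag{B1}$$

**Rigidity.** Since $f\in L^2_{\rm loc}$ and $G>0$, the same ellipticity gives $E\in H^1_{\rm loc}$. A circle-valued $H^1_{\rm loc}$ map on the plane has an $H^1_{\rm loc}$ phase [15]. Hence $E=n(\theta)\otimes n(\theta)$, with $n(\theta)=(\cos\theta,\sin\theta)$ and $\theta\in H^1_{\rm loc}$. Then

$$f=\operatorname{div}(Gn)\,n+G(n\cdot\nabla\theta)\,n^\perp,$$

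so $Ef=f$ means $n\cdot\nabla\theta=0$.

We now use the kinetic formulation of Jabin, Otto & Perthame [16]. For $\varphi\in C_c(\mathbb R)$, the chain rule shows that

$$\int\varphi(t)\,n(t)\,1_{\{\theta>t\}}\,dt$$

is divergence free. Therefore, for almost every $t$, the set $\{\theta>t\}$ is invariant under translations along $n(t)$, up to null sets.

If $\theta$ were not constant, there would be two such values $t<t'<t+\pi$ for which $\{\theta\le t\}$ and $\{\theta>t'\}$ both have positive measure. These sets are unions of lines in two different directions. By Fubini's theorem they meet in positive measure, which is impossible because they are disjoint.

Thus $n$ is constant and $f=(n\cdot\nabla G)n$. The right side of (B1) equals $\frac13n\cdot Jn$. ∎

## Appendix C: Cross rolls on a linear ramp

The argument of [7] uses the growth rate $\varepsilon-6A_0^2$ of aligned perturbations on perpendicular stripes of amplitude $A_0$. It assumes that $A_0$ vanishes at the bifurcation point. We show that, without this assumption, the rate is negative everywhere on a linear ramp. Stability at a ramp was studied at the amplitude level in [4], and we claim no priority for this remark.

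For $\varepsilon=cx$, the steady amplitude equation is $4A_0''+cxA_0-3A_0^3=0$. Set $x=\ell X$, $\ell^3=4/c$ and $3A_0^2=2c\ell w^2$. Then

$$w''+Xw=2w^3,\qquad \varepsilon-6A_0^2=c\ell\,(X-4w^2).$$

The profile joining the subcritical and supercritical regions is the Hastings-McLeod solution [17]. It is positive, with $w\sim a:=\mathrm{Ai}(-X)$ at $-\infty$ and $w\sim\sqrt{X/2}$ at $+\infty$. It suffices to prove $w>\frac12\sqrt X$ for $X\ge0$.

For $X\le1$ we have $(w'a-wa')'=2w^3a>0$, so $w\ge a$ there. On $[0,1]$ the function $a$ is concave, with $a(0)>0.355$ and $a(1)>0.535$. Hence

$$w>0.355+0.18X\ge\tfrac12\sqrt X\qquad\text{on }[0,1].$$

For $X\ge1$, the function $z=w/\sqrt X$ satisfies

$$z''+\frac{z'}X=z\Big(\frac1{4X^2}-X+2Xz^2\Big).$$

The right side is negative when $z\le\frac12$, so $z$ has no interior minimum with such a value. Since $z(1)>\frac12$ and $z\to2^{-1/2}$, we conclude that $z>\frac12$ throughout. ∎
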